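\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\widehat}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-vanishing of zeta at the zeros of a trigonometric polynomial]{A short proof of the non-vanishing of zeta at a third of the zeros of a real-rooted trigonometric polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves, Kerr, Klurman and Vedana showed that $\zeta(\frac12+i\ga)\neq0$ for at least a third of the zeros $\ga$ of any real-rooted trigonometric polynomial. We give a short, self-contained proof. It rests on one inequality for exponential sums over the zeros, and on one absolutely convergent Euler product, which gives both the main term and the error terms of the mollified second moment. The same inequality also yields their theorem on large values, with a better constant.
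\end{abstract}

\maketitle

\section{Introduction}

The ordinates of the zeros of $\zeta(s)$ are expected to avoid all but finitely many terms of any arithmetic progression. Martin and Ng \cite{MN} showed that $\zeta(\frac12+it)\neq0$ at a proportion $\gg1/\log T$ of the terms $t\in[T,2T]$ of a fixed progression, and Li and Radziwi\l\l\ \cite{LR} raised the proportion to $\frac13-o(1)$. They also found large values of $\zeta$ on progressions by the resonance method of Soundararajan \cite{Sound}; see \cite{MS} for later work on that question.

\subsection{Zeros of trigonometric polynomials}

Gon\c{c}alves, Kerr, Klurman and Vedana \cite{GKKV} recently extended both results to the zero set of a trigonometric polynomial
\[
P(z)=\sum_{j=0}^{J}a_je^{i\la_jz}\qquad(a_j\in\mathbb C\setminus\{0\},\quad \la_0<\dots<\la_J)
\]
that is \emph{real-rooted}, meaning that all its zeros are real. We write $\ga$ for the zeros of $P$ and always count them with multiplicity. The purpose of this note is a short proof of their main theorem.

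\begin{theorem}[{\cite[Theorem 1]{GKKV}}]\label{thm:main}
If $P$ is real-rooted and has a zero, then
\[
\limsup_{T\to\infty}\frac{\#\{\ga\in[T,2T]:\zeta(\frac12+i\ga)=0\}}{\#\{\ga\in[T,2T]\}}\leq\frac23 .
\]
\end{theorem}

With little extra work we also obtain their second theorem, in which we can replace the constant $6$ by $4$.

\begin{theorem}\label{thm:large}
Under the same hypotheses,
\[
\max_{T\leq\ga\leq2T}\left|\zeta\!\left(\tfrac12+i\ga\right)\right|\geq\exp\left((1+o(1))\sqrt{\frac{\log T}{4\log\log T}}\right).
\]
\end{theorem}

\subsection{Remarks about the proofs}

The framework is that of \cite{LR,GKKV}: two mollified moments and the Cauchy--Schwarz inequality. The idea of replacing Poisson summation by the summation formula of Kurasov and Sarnak \cite{KS} comes from \cite{GKKV}. The difficulty is that a frequency in this formula may be equal, or very close, to the logarithm of a rational number. Two devices shorten its treatment.

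First, we never locate these coincidences. Lemma~\ref{lem:spaced} bounds exponential sums over the zeros, summed over \emph{any} separated set of frequencies, and the logarithms of rationals of bounded height are such a set. This replaces the case analysis that \cite[Sections 3 and 4]{GKKV} carries out for each moment.

Second, we smooth both the mollifier and the approximate functional equation on the scale $\log n/\log T$. We then expand the cutoffs in Fourier integrals, as Green and Tao do for sieve weights \cite[Appendix D]{GT} (see also \cite{CFZ}). The resulting Euler product already appears in \cite[Lemma 1]{LR}, where it is treated by contour shifts and the zero-free region. With our smoothing all three of its variables have size about $1/\log T$. Absolute values then suffice for the error terms, and dominated convergence gives the main term. This replaces both the analysis of Barban--Vehov weights in \cite[Section 5]{GKKV} and the appeal to the theorem of Balasubramanian, Conrey and Heath-Brown \cite{BCH}.

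We prove the summation formula by the contour integration of Olevskii and Ulanovskii \cite{OU1,OU2}, so the Lee--Yang representation of \cite{ACV} is not needed either. Only textbook facts are quoted. Sections \ref{sec:prelim}--\ref{sec:second} prove Theorem~\ref{thm:main}, and Section~\ref{sec:large} proves Theorem~\ref{thm:large}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T\to\infty$, $L=\log T$, and $s=\frac12+it$ with $T\leq t\leq 2T$. Implied constants may depend on $P$ and on the fixed parameters and cutoff functions. We put $\ft\psi(\xi)=\int_\R\psi(t)e^{i\xi t}\dd t$. The \emph{height} of a positive rational $x=a/b$ in lowest terms is $H(x)=ab$. Since $P$ has a zero, $J\geq1$.

\subsection{The crystalline measure of the zeros}

\begin{lemma}[Summation formula]\label{lem:sum}
There are a set $\Xi\subset\R$ containing $0$, with $\#(\Xi\cap[-U,U])\ll U^J$ for $U\geq1$, and numbers $c_\xi$ with $c_0>0$ and $|c_\xi|\leq c_0$, such that for all Schwartz functions $\psi$
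\begin{equation}\label{eq:sum}
\sum_\ga\psi(\ga)=\sum_{\xi\in\Xi}c_\xi\ft\psi(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi_+$ and $\Xi_-$ be the additive semigroups generated by the $\la_j-\la_0$ ($j>0$) and by the $\la_j-\la_J$ ($j<J$). The set $\Xi=\Xi_-\cup\{0\}\cup\Xi_+$ has the stated growth. Fix $y\geq1$ so large that the first term of $P$ dominates the sum of the absolute values of the others on $\Im z=y$, and the last term does so on $\Im z=-y$. The geometric series gives absolutely convergent expansions
\[
\frac{P'}{P}(z)=i\la_0+\sum_{\xi\in\Xi_+}q_\xi e^{i\xi z}\quad(\Im z=y),\qquad
\frac{P'}{P}(z)=i\la_J+\sum_{\xi\in\Xi_-}q_\xi e^{i\xi z}\quad(\Im z=-y).
\]
Now $P$ is bounded in horizontal strips and $|P|\gg1$ on $\Im z=y$. By Jensen's formula it has $O(1)$ zeros in each unit interval. By Landau's lemma \cite[\S3.9]{Titch}, $P'/P(z)=\sum_{|\ga-z|\leq1}(z-\ga)^{-1}+O(1)$ for $|\Im z|\leq y$. So $P'/P\ll1$ on a sequence of vertical segments across this strip tending to $\pm\infty$.

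If $\ft\psi\in C_c^\infty(\R)$, then $\psi$ is entire and decays rapidly in the strip, and the residue theorem gives
\[
\sum_\ga\psi(\ga)=\frac1{2\pi i}\left(\int_{\Im z=-y}-\int_{\Im z=y}\right)\psi(z)\frac{P'}{P}(z)\dd z .
\]
Termwise integration yields \eqref{eq:sum} for these $\psi$, with $c_0=(\la_J-\la_0)/2\pi$. Choose such a $\psi_0\geq0$ with integral $1$, and take $\psi(t)=\psi_0(t/R)e^{-i\xi t}$. For large $R$ only one term survives on the right of \eqref{eq:sum}, so
\[
R|c_\xi|=\Big|\sum_\ga\psi_0(\ga/R)e^{-i\xi\ga}\Big|\leq\sum_\ga\psi_0(\ga/R)=Rc_0 .
\]
Both sides of \eqref{eq:sum} are therefore tempered distributions, and the lemma follows by density.
\end{proof}

In particular, for fixed $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:count}
\sum_\ga\psi(\ga/T)=c_0T\ft\psi(0)+o(T),\qquad\text{and hence}\qquad\#\{\ga\in[T,2T]\}\sim c_0T .
\end{equation}
Write $\|\psi\|=\max_{j\leq J+3}\max_{[1,2]}|\psi^{(j)}|$, and define
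\[
S(u)=\sup_\psi\Big|\sum_\ga\psi(\ga/T)e^{iu\ga}\Big|,
\]
where $\psi$ runs over the smooth functions supported in $[1,2]$ with $\|\psi\|\leq1$.

\begin{lemma}[Separated frequencies]\label{lem:spaced}
Let $U,Y\geq1$. If the points of $\mathcal U\subset[-U,U]$ are at least $1/Y$ apart, then
\[
\sum_{u\in\mathcal U}S(u)\ll(T+Y)U^J .
\]
In particular,
\begin{equation}\label{eq:farey}
\sum_{H(x)\leq Y}S(\log x)\ll(T+Y)(\log 2Y)^J .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sum} and integration by parts give $S(u)\ll T\sum_{\xi\in\Xi}(1+T|u+\xi|)^{-J-3}$. For each $\xi$, the spacing implies
\[
\sum_{u\in\mathcal U}T(1+T|u+\xi|)^{-2}\ll T+Y .
\]
The remaining factor $(1+T|u+\xi|)^{-J-1}$ is at most $1$, and is $\ll|\xi|^{-J-1}$ when $|\xi|>2U$. Summing over $\xi$ proves the first claim. For the second, distinct fractions $a/b$ and $a'/b'$ of height at most $Y$ satisfy
\[
2\sinh\left(\frac12\left|\log\frac ab-\log\frac{a'}{b'}\right|\right)=\frac{|ab'-a'b|}{\sqrt{aba'b'}}\geq\frac1Y,
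\]
so their logarithms are at least $1/(2Y)$ apart.
\end{proof}

Fix a smooth function $\p$ supported in $[1,2]$, with $0\leq\p\leq1$ and $\ft\p(0)>0$. The next lemma will evaluate both moments.

\begin{lemma}[Sampling]\label{lem:sample}
Fix $0<\delta<1$ and $A\in\mathbb C$. Suppose that, uniformly for $T\leq t\leq 2T$,
\[
F(t)=A+\sum_{1<H(x)\leq T^{2-\delta}}C_x(t/T)\,x^{it}+o(1),
\]
where the $C_x$ are smooth and $\|C_x\|\ll_\ep H(x)^{-1/2+\ep}/L$ for every $\ep>0$. Then
\[
\sum_\ga F(\ga)\p(\ga/T)=Ac_0T\ft\p(0)+o(T).
\]
\end{lemma}

\begin{proof}
The terms $A$ and $o(1)$ are handled by \eqref{eq:count}. Each $x$ contributes $\ll\|C_x\|S(\log x)$. Take $\ep=\delta/8$ and apply \eqref{eq:farey} to dyadic ranges of $H(x)$. The total is
\[
\ll\frac1L\sum_{Y=2^j\leq2T^{2-\delta}}Y^{-1/2+\delta/4}(T+Y)\ll\frac TL,
\]
because $(2-\delta)(\frac12+\frac\delta4)<1$.
\end{proof}

\subsection{The two mollified moments}

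Fix $0<\theta<\frac12$ and write $\theta=\frac12-3\delta$. Fix a real $f\in C_c^\infty(\R)$ with $f(0)=1$ and $f(v)=0$ for $v\geq\theta$. Our mollifier is
\[
M(s)=\sum_{h\geq1}\frac{\mu(h)}{h^s}f\!\left(\frac{\log h}{L}\right).
\]
It has length $T^\theta$, so $M(s)\ll T^{\theta/2}$. Put
\[
I_1=\sum_\ga(\zeta M)(\tfrac12+i\ga)\,\p(\ga/T),\qquad I_2=\sum_\ga\left|(\zeta M)(\tfrac12+i\ga)\right|^2\p(\ga/T).
\]

\begin{proposition}\label{prop:moments}
We have $I_1\sim c_0T\ft\p(0)$ and $I_2\sim\left(1+\int_0^\theta f'(v)^2\dd v\right)c_0T\ft\p(0)$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
By Cauchy--Schwarz, the number of $\ga\in[T,2T]$ with $\zeta(\frac12+i\ga)\neq0$ is at least $|I_1|^2/I_2$. By \eqref{eq:count}, the lower limit of their proportion is at least
\[
\frac{\ft\p(0)}{1+\int_0^\theta f'(v)^2\dd v}.
\]
We may take $\ft\p(0)$ arbitrarily close to $1$. Smoothing the function $1-v/\theta$, we may take the integral arbitrarily close to $1/\theta$. Letting $\theta\to\frac12$ gives the proportion $\frac13$.
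\end{proof}

\section{The first moment}\label{sec:first}

For $N\geq T$ we have \cite[Theorem 4.11]{Titch}
\begin{equation}\label{eq:trunc}
\zeta(s)=\sum_{n\leq N}n^{-s}+O\big(\sqrt N/T\big).
\end{equation}
Taking $N=T$ gives
\[
(\zeta M)(s)=1+\sum_{1<n\leq T^{1+\theta}}\frac{b_n}{\sqrt n}\,n^{-it}+o(1),\qquad b_n=\sum_{h\mid n,\ n/h\leq T}\mu(h)f\!\left(\frac{\log h}L\right).
\]
As in \cite{LR}, we have $b_n\ll\tau(n)(\log n)/L$, where $\tau$ is the divisor function. This is trivial for $n>T$. For $1<n\leq T$ it follows from $f(v)=1+O(v)$ and $\sum_{h\mid n}\mu(h)=0$. Lemma~\ref{lem:sample}, with $x=1/n$ and $A=1$, gives the formula for $I_1$.

\section{The second moment}\label{sec:second}

\subsection*{Step 1: An approximate functional equation on the logarithmic scale}

Fix a smooth real function $V$ with $V(v)+V(-v)=1$ and $V(v)=0$ for $v\geq\delta$. The following is the usual approximate functional equation with a wider cutoff, and it has the usual proof.

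\begin{lemma}\label{lem:afe}
Uniformly for $T\leq t\leq2T$,
\[
|\zeta(s)|^2=2\sum_{m,n\geq1}\frac{(m/n)^{it}}{\sqrt{mn}}\,V\!\left(\frac{\log(2\pi mn/t)}L\right)+O\big(T^{-1/2+2\delta}\big).
\]
\end{lemma}

\begin{proof}
The entire function $G(w)=-\int_\R V'(v)T^{vw}\dd v$ is even, $G(0)=1$, and $G(w)\ll_B T^{\delta|\Re w|}(1+|w|)^{-B}$ for every $B$. Moreover, $G(w)/w$ is the Mellin transform of $y\mapsto V(\log y/L)$. Put $c=\frac12+\delta$ and
\[
D(w)=\zeta(s+w)\zeta(\bar s+w)(t/2\pi)^w .
\]
By Mellin inversion, the double sum equals $\frac1{2\pi i}\int_{(c)}D(w)G(w)\frac{\mathrm dw}w$. Move the line to $\Re w=-c$ and replace $w$ by $-w$. The residue at $0$ is $|\zeta(s)|^2$, and those at $\frac12\pm it$ are negligible by the decay of $G$. Hence
\[
|\zeta(s)|^2=\frac1{2\pi i}\int_{(c)}\big(D(w)+D(-w)\big)G(w)\frac{\mathrm dw}w+O(1/T).
\]
The functional equation $\zeta(z)=\chi(z)\zeta(1-z)$ gives, on $\Re w=c$,
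\[
\frac{D(-w)}{D(w)}=\chi(s-w)\chi(\bar s-w)\Big(\frac t{2\pi}\Big)^{-2w}=1+O\Big(\frac{|w|^2}{t}\Big).
\]
The last step is Stirling's formula when $|w|\leq\sqrt t$, and follows from $\chi(\frac12-c+iv)\ll(1+|v|)^c$ when $|w|>\sqrt t$. Since $D(w)\ll T^c$ on this line, replacing $D(-w)$ by $D(w)$ costs $O(T^{c+\delta c-1})=O(T^{-1/2+2\delta})$.
\end{proof}

Choose $g\in C_c^\infty(\R)$ with $g(v)=V(v-1)$ for $v\geq0$. The properties of $V$ give
\begin{equation}\label{eq:g}
g(0)=1,\qquad g'(0)=0,\qquad\int_0^\infty g(v)\dd v=1 .
\end{equation}
Multiply the formula in Lemma~\ref{lem:afe} by $|M(s)|^2\ll T^{1/2-3\delta}$, and group the terms according to the value of $x=mh/(nk)$. We obtain
\begin{equation}\label{eq:expand}
|(\zeta M)(s)|^2=\sum_xC_x(t/T)\,x^{it}+O(T^{-\delta}),
\end{equation}
where, for $x=a/b$ in lowest terms and $1\leq y\leq2$,
\[
C_x(y)=\frac2{\sqrt{ab}}\sum_{d\geq1}\frac1d\sum_{\substack{mh=ad\\ nk=bd}}\mu(h)\mu(k)\,f\!\left(\frac{\log h}L\right)f\!\left(\frac{\log k}L\right)g\!\left(\frac{\log(2\pi mn/y)}L\right).
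\]
Nonzero terms have $mn\leq T^{1+\delta}$ and $h,k\leq T^\theta$, so $H(x)\leq T^{2-5\delta}$. By Lemma~\ref{lem:sample}, the formula for $I_2$ will follow once we prove
\begin{align}
\|C_x\|&\ll_\ep H(x)^{-1/2+\ep}/L&&(x\neq1),\label{eq:off}\\
C_1(y)&\to1+\int_0^\theta f'(v)^2\dd v&&(\text{uniformly for }1\leq y\leq2).\label{eq:diag}
\end{align}

\subsection*{Step 2: The coefficients as Euler products}

Fourier inversion, applied to $e^vf(v)$ and $e^vg(v)$, gives Schwartz functions $\tilde f$ and $\tilde g$ with
\begin{equation}\label{eq:fourier}
f(v)=\int_\R\tilde f(u)e^{-(1+iu)v}\dd u,\qquad g(v)=\int_\R\tilde g(u)e^{-(1+iu)v}\dd u .
\end{equation}
For $\mathbf u=(u_1,u_2,u_3)\in\R^3$ put
\[
z_j=1+iu_j,\qquad(\al,\be,w)=(z_1,z_2,z_3)/L,\qquad\Delta=2+|u_1|+|u_2|+|u_3| .
\]
Inserting \eqref{eq:fourier} into $C_x$ gives
\begin{equation}\label{eq:integral}
C_x(y)=\frac2{\sqrt{ab}}\int_{\R^3}\tilde f(u_1)\tilde f(u_2)\tilde g(u_3)\Big(\frac y{2\pi}\Big)^wZ_x\dd\mathbf u,\qquad Z_x=\sum_{d\geq1}\frac{e_\al(ad)\,e_\be(bd)}d,
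\end{equation}
where
\[
e_\al(\ell)=\sum_{mh=\ell}\frac{\mu(h)}{h^\al m^w}=\ell^{-w}\prod_{p\mid\ell}(1-p^{w-\al}),
\]
and likewise for $e_\be$. Everything converges absolutely, since $\al$, $\be$ and $w$ have real part $1/L$. As $w-\al$ and $w-\be$ are purely imaginary,
\[
|1-p^{w-\al}|,\ |1-p^{w-\be}|\ \leq\ \kappa_p:=\min\Big(2,\frac{\Delta\log p}L\Big).
\]
The series $Z_x$ is an Euler product. Its factor at a prime $p\nmid ab$ is
\begin{equation}\label{eq:local}
1+\frac{(1-p^{w-\al})(1-p^{w-\be})}{p^{1+2w}-1},
\end{equation}
which has modulus at most $1+2\kappa_p^2\,p^{-1-2/L}$. Its factor at a prime $p\mid ab$ has modulus at most $\kappa_p(1+2\sum_{j\geq1}p^{-j})\leq3\kappa_p$.

\subsection*{Step 3: The terms with $x\neq1$}

We have $\kappa_p^2\ll1-p^{-\Delta/L}$, and $1/\sigma<\zeta(1+\sigma)<1+1/\sigma$ for $\sigma>0$. Therefore
\[
\sum_p\frac{\kappa_p^2}{p^{1+2/L}}\ll\log\frac{\zeta(1+2/L)}{\zeta(1+(2+\Delta)/L)}\ll\log\Delta,
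\]
and so
\begin{equation}\label{eq:Z}
Z_x\ll\Delta^{O(1)}\prod_{p\mid ab}3\kappa_p .
\end{equation}
If $x\neq1$, use $\kappa_p\leq\Delta\log(ab)/L$ at one prime dividing $ab$ and $\kappa_p\leq2$ at the others. This gives $Z_x\ll_\ep\Delta^{O(1)}(ab)^\ep/L$. Differentiating \eqref{eq:integral} in $y$ only adds powers of $\Delta$, and all such powers are absorbed by the decay of $\tilde f$ and $\tilde g$. This proves \eqref{eq:off}.

\subsection*{Step 4: The term $x=1$}

Fix $\mathbf u$ and let $T\to\infty$. Then $\kappa_p\ll(\log p)/L$, so the factor \eqref{eq:local} equals
\[
\exp\left(\frac1{p^{1+2w}}+\frac1{p^{1+\al+\be}}-\frac1{p^{1+w+\al}}-\frac1{p^{1+w+\be}}+O\Big(\frac{\log^2p}{L^2p^2}\Big)\right).
\]
Since $\sum_pp^{-1-z}=-\log z+\text{const}+o(1)$ as $z\to0$ in $\Re z>0$, we find
\[
2Z_1\longrightarrow\frac{(z_3+z_1)(z_3+z_2)}{z_3(z_1+z_2)}=1+\frac{z_3}{z_1+z_2}+\frac{z_1z_2}{z_3(z_1+z_2)} .
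\]
Also $(y/2\pi)^w\to1$ uniformly in $y$. By \eqref{eq:Z}, dominated convergence applies to \eqref{eq:integral}. To evaluate the limit, write $1/z=\int_0^\infty e^{-zv}\dd v$ for $z=z_1+z_2$ and $z=z_3$, and use \eqref{eq:fourier} and its derivative. The three terms give
\[
C_1(y)\longrightarrow f(0)^2g(0)-g'(0)\int_0^\infty f(v)^2\dd v+\int_0^\infty g(v)\dd v\int_0^\infty f'(v)^2\dd v .
\]
By \eqref{eq:g}, this is \eqref{eq:diag}. The proofs of Proposition~\ref{prop:moments} and Theorem~\ref{thm:main} are complete.\qed

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

We use the resonator of \cite{Sound}, but start it at slightly larger primes, so that its coefficients decay like a power. Following \cite[Section 6]{GKKV}, we also remove some Euler factors from $\zeta$. Because of the power decay, a fixed number of factors is enough, and no set of exceptional primes is needed.

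\subsection*{Step 1: The resonator}

Fix $0<\eta<\frac14$ and put
\[
X=T^{1/4-\eta},\qquad X_0=L^{1+\eta},\qquad\mathcal L=\sqrt{(1-\eta)\log X\log X_0}.
\]
Let $r$ be the multiplicative function supported on square-free integers with $r(p)=\mathcal L/(\sqrt p\log p)$ for $X_0<p\leq X$, and $r(p)=0$ for other primes. For $p>X_0$ we have $r(p)\leq\sqrt{L/p}\leq p^{-\eta/3}$. Put
\[
\rho(p)=r(p)^2+\frac{r(p)}{\sqrt p},\qquad\Pi=\prod_p(1+\rho(p)),\qquad E=\prod_p(1+r(p)^2).
\]
Mertens' estimates give $\sum_{X_0<p\leq X}1/(p\log p)\sim1/\log X_0$ and $\sum_{p\leq X}1/p\ll\log L$. Hence
\begin{equation}\label{eq:mertens}
\sum_p\rho(p)\log p\sim(1-\eta)\log X,\qquad\log\frac\Pi E\sim\sum_p\frac{r(p)}{\sqrt p}\sim\sqrt{\frac{(1-\eta)\log X}{\log X_0}} .
\end{equation}

Let $z\geq4^{12/\eta}$ be a constant to be chosen, let $Q=\prod_{p\leq z}p$, and assume $X_0>z$. Define
\[
B(t)=\sum_{n\leq X}r(n)n^{-it},\qquad A(t)=\sum_{\substack{h\leq QT\\(h,Q)=1}}h^{-s}=\zeta(s)\prod_{p\leq z}(1-p^{-s})+o(1).
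\]
The last equality follows from M\"obius inversion and \eqref{eq:trunc}.

\subsection*{Step 2: The coefficients}

Write $A(t)|B(t)|^2=\sum_xW(x)x^{it}$. Thus $W(x)$ is the sum of $r(m)r(n)/\sqrt h$ over $m,n\leq X$ and $h\leq QT$ with $(h,Q)=1$ and $m/(nh)=x$.

We have $W(1)=\sum_{m\leq X}\mu(m)^2\prod_{p\mid m}\rho(p)$. Without the condition $m\leq X$ these weights have total mass $\Pi$, and the mean of $\log m$ with respect to them is at most $\sum_p\rho(p)\log p$. By \eqref{eq:mertens} and Markov's inequality,
\begin{equation}\label{eq:W1}
W(1)\geq\tfrac12\eta\,\Pi .
\end{equation}

If $H(x)$ has a prime factor $p\leq z$, then $W(x)=0$. Otherwise, dropping the size conditions on $m,n,h$ bounds $W(x)$ by an Euler product over $p>z$. If $p$ has exponent $j$ in $x$, its factor is
\[
\sum_{\substack{j_1,j_2\in\{0,1\},\ j_3\geq0\\ j_1-j_2-j_3=j}}r(p)^{j_1+j_2}p^{-j_3/2}.
\]
This equals $1+\rho(p)$ when $j=0$, and is at most $4p^{-\eta|j|/3}\leq p^{-\eta|j|/4}$ when $j\neq0$. Hence
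\begin{equation}\label{eq:Wx}
W(x)\leq\Pi\,H(x)^{-\eta/4},\qquad\text{and}\qquad W(x)=0\quad\text{for }1<H(x)\leq z .
\end{equation}

\subsection*{Step 3: Summing over the zeros}

By \eqref{eq:Wx} and \eqref{eq:farey} on dyadic ranges,
\[
\sum_{1<H(x)\leq T}W(x)S(\log x)\ll z^{-\eta/5}\,\Pi T,
\]
with a constant independent of $z$. If $H(m/(nh))>T$, then $h>T/X^2$. For fixed $m$ and $n$, the numbers $\log(m/(nh))$ with $h\leq QT$ are $O(L)$ and at least $1/(QT)$ apart. Lemma~\ref{lem:spaced} and the bound $(\sum_{n\leq X}r(n))^2\leq XE\leq X\Pi$ give
\[
\sum_{H(x)>T}W(x)S(\log x)\ll_z X\Pi\cdot\frac X{\sqrt T}\cdot TL^J=o(\Pi T).
\]
Now choose $z$ large. By \eqref{eq:count} and \eqref{eq:W1}, the term $x=1$ dominates, and
\[
\Big|\sum_\ga A(\ga)|B(\ga)|^2\p(\ga/T)\Big|\gg\Pi T .
\]
On the other hand, $S$ is even and $2r(m)r(n)\leq r(m)^2+r(n)^2$, so Lemma~\ref{lem:spaced} gives
\[
\sum_\ga|B(\ga)|^2\p(\ga/T)\ll\sum_{m\leq X}r(m)^2\sum_{n\leq X}S\Big(\log\frac mn\Big)\ll ETL^J .
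\]
Thus some $\ga\in[T,2T]$ has $|A(\ga)|\gg L^{-J}\Pi/E$. Since $A(t)\ll|\zeta(s)|+1$, it follows from \eqref{eq:mertens} that
\[
\log\left|\zeta\!\left(\tfrac12+i\ga\right)\right|\geq(1+o(1))\sqrt{\frac{(1-\eta)(\frac14-\eta)}{1+\eta}\cdot\frac{\log T}{\log\log T}} .
\]
As $\eta>0$ is arbitrary, Theorem~\ref{thm:large} follows.\qed

\begin{thebibliography}{99}

\bibitem{ACV} L. Alon, A. Cohen and C. Vinzant, \emph{Every real-rooted exponential polynomial is the restriction of a Lee--Yang polynomial}, J. Funct. Anal. \textbf{286} (2024); arXiv:2303.03201.

\bibitem{BCH} R. Balasubramanian, J. B. Conrey and D. R. Heath-Brown, \emph{Asymptotic mean square of the product of the Riemann zeta-function and a Dirichlet polynomial}, J. Reine Angew. Math. \textbf{357} (1985), 161--181.

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, \emph{The Green--Tao theorem: an exposition}, EMS Surv. Math. Sci. \textbf{1} (2014), 249--282.

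\bibitem{GKKV} F. Gon\c{c}alves, B. Kerr, O. Klurman and G. Vedana, \emph{The Riemann zeta function at the zeros of real-rooted trigonometric polynomials}, arXiv:2610.26705 (2026).

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{KS} P. Kurasov and P. Sarnak, \emph{Stable polynomials and crystalline measures}, J. Math. Phys. \textbf{61} (2020), 083501.

\bibitem{LR} X. Li and M. Radziwi\l\l, \emph{The Riemann zeta function on vertical arithmetic progressions}, Int. Math. Res. Not. IMRN (2015), no.~2, 325--354; arXiv:1208.2684.

\bibitem{MN} G. Martin and N. Ng, \emph{Nonzero values of Dirichlet $L$-functions in vertical arithmetic progressions}, Int. J. Number Theory \textbf{9} (2013), 813--843.

\bibitem{MS} P. Minelli and A. Sourmelidis, \emph{Discrete $\Omega$-results for the Riemann zeta function}, arXiv:2312.08011 (2023).

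\bibitem{OU1} A. Olevskii and A. Ulanovskii, \emph{A simple crystalline measure}, arXiv:2006.12037 (2020).

\bibitem{OU2} A. Olevskii and A. Ulanovskii, \emph{Fourier quasicrystals with unit masses}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 1207--1211.

\bibitem{Sound} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\bibitem{Titch} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
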